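# Quantum phase slips in strongly correlated 1D lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract:** Phase slips limit the flow of one-dimensional superfluids, but for strongly correlated atoms in a deep optical lattice their rate is known analytically only through scaling laws. Here we compute it from the Bose–Hubbard model, at any filling below one and to leading order in the ratio of tunnelling $J$ to interaction $U$. The dissipation vanishes at orders $(J/U)^2$ and $(J/U)^4$, and first appears at order $(J/U)^6$ through virtual triple occupancies. We obtain its coefficient at every velocity and temperature, the critical momentum for the corresponding quantum phase slips, and the crossover from thermal to quantum phase slips in closed form. No parameter is adjustable.

## 1. Introduction

A one-dimensional (1D) superfluid loses momentum when its phase unwinds by multiples of $2\pi$. Thermal fluctuations assist these phase slips at low velocity, and quantum fluctuations dominate them at higher velocity.

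Scaffidi Abbate et al. [1], extending Ref. [2], reported signatures of this crossover in Bose gases flowing along an optical lattice. The crossover velocity grew linearly with temperature, but the agreement with theory was only qualitative. In a deep lattice they also saw the dissipation saturate, or even decrease, at strong interaction. They attributed this signal to superfluid tubes with less than one atom per site, and asked how the phase-slip rate evolves with interaction in that regime.

Existing calculations address other regimes. Instanton methods apply near the critical current [3]. Luttinger-liquid arguments give power laws and the scale of the crossover, with undetermined prefactors [4,5]. Absolute rates have been obtained for thermal activation at weak interaction [6], perturbatively in the lattice depth [7], and numerically for particular parameters [8]. To our knowledge, even the leading power of $J/U$ has not been determined for the strongly correlated superfluid below unit filling.

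In this work we determine that power and its coefficient. We first construct dressed currents whose conservation is broken by a single three-body term of strength $8J^4/U^3$. We then derive the dissipation rate, Eq. (9), and the critical momentum, Eq. (12). Finally we obtain the crossover with its absolute normalization, Eqs. (15)–(17).

## 2. Strongly correlated 1D superfluids in lattices

We set $\hbar$, $k_B$ and the lattice spacing $d$ to one. The Hamiltonian is

$$H=H_J+UD,\qquad H_J=-J\sum_j(b_j^\dagger b_{j+1}+\text{h.c.}),\qquad D=\tfrac12\sum_j n_j(n_j-1). \tag{1}$$

We consider a filling $0<n<1$ and $\lambda=J/U\ll1$. We call an operator *local* if it is the sum of the translates of one finite-range operator, independent of the particle number. Estimates and expectation values of local operators are given per site.

Let $P$ project on the hard-core configurations, $D=0$. The strong-coupling expansion [9] provides an anti-Hermitian formal series $X$ in $\lambda$, with local coefficients, such that $Y=e^{-X}P$ obeys

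$$HY=YH_{\rm eff},\qquad H_{\rm eff}=h_0+\lambda h_1+\lambda^2h_2+\dots \tag{2}$$

The coefficient of $\lambda^j$ in $Y$ contains $j$ hops, and every $h_j$ is local. Our dynamical results concern $H_{\rm eff}$ truncated at any order from $\lambda^3$ on, and they do not depend on that order. As usual, this description applies at temperatures $T\ll U$ and omits the creation of real double occupancies.

The Jordan–Wigner transformation turns $h_0$ into free fermions with dispersion $\varepsilon(k)=-2J\cos k$. For each real trigonometric polynomial $g$ they have a conserved local charge

$$q_g=\sum_k g(k)\,c_k^\dagger c_k .$$

Up to $O(\lambda)$ corrections, the particle current is $q_{2J\sin k}$. A superfluid with quasimomentum $p$ is a Fermi sea between $k_\pm=p\pm\kappa$, where $\kappa=\pi n$. On a ring of length $L$, moving one fermion from $k_+$ to $k_-$ lowers $p$ by $2\pi/L$. This is one phase slip.

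The term $h_1$ is a two-body interaction [10], so one might expect a rate of order $\lambda^2$. However, the Bethe ansatz for Eq. (1) is known to fail only where three bosons share a site [11]. It is also known that bilocal transformations deform conserved charges while keeping them local [12]. Surace and Motrunich [13] used this fact to construct perturbations that relax anomalously slowly. We combine these two ideas to find the order at which Eq. (1) first dissipates, and the operator responsible.

## 3. Theoretical procedure

We show that for every $g$ there is a Hermitian local operator $Q_g=q_g+O(\lambda)$, polynomial in $\lambda$, such that

$$F_g\equiv i[H_{\rm eff},Q_g]=i[V,q_g]+O(\lambda^4), \tag{3}$$

where

$$V=-W\sum_jn_{j-1}n_jn_{j+1},\qquad W=\frac{8J^4}{U^3}. \tag{4}$$

**The Bethe map.** We identify a hard-core state with an antisymmetric function $\chi(x_1,\dots,x_N)$. Let $z_i$ shift $x_i$ by one site, and put $\nabla_i=z_i-z_i^{-1}$. Following Gaudin's construction for the continuum gas [14], we define

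$$\phi=\prod_{i<j}\big[1+\lambda(\nabla_j-\nabla_i)\big]\chi . \tag{5}$$

Let $B\chi$ be the bosonic wave function equal to $\phi$ for $x_1\le\dots\le x_N$. At $\lambda=0$, $B$ is the inclusion of the hard-core states.

The product in Eq. (5) commutes with $h_0=-J\sum_i(z_i+z_i^{-1})$. Consider a configuration with at most two bosons per site. On each pair $x_i=x_{i+1}$, the bosonic hopping acts as $-2J(z_{i+1}+z_i^{-1})$. This differs from the corresponding part of $h_0$ by $-J(\nabla_{i+1}-\nabla_i)$. Each such pair therefore contributes

$$U\big[1-\lambda(\nabla_{i+1}-\nabla_i)\big]\phi$$

to $(HB-Bh_0)\chi$. By Eq. (5), this function is antisymmetric in $x_i,x_{i+1}$, so it vanishes at $x_i=x_{i+1}$. Hence $HB-Bh_0$ has components only on configurations with some $n_j\ge3$.

On those configurations $B=O(\lambda^3)$. Indeed, when three coordinates coincide, only the part of the product that is antisymmetric in their three indices contributes. That part is divisible by the Vandermonde determinant of the three variables $\lambda\nabla_i$.

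**The three-body term.** Let $P_2$ and $P_3$ project on configurations whose only multiply occupied site holds two and three bosons, respectively. Put $A=P_3H_JP_2H_JP$. Projecting Eq. (2) gives

$$P_2Y=-\frac{P_2H_JP}{U}+O(\lambda^2),\qquad P_3Y=\frac{A}{3U^2}+O(\lambda^3).$$

Since $P_2(HB-Bh_0)=0$, the first relation also holds for $P_2B$. At first order $B$ moves only one particle, so it creates no other multiple occupancies.

On configurations with some $n_j\ge3$, the terms $UDB$ and $Bh_0$ are at most $O(J\lambda^2)$. Only $H_JB$ contributes at order $\lambda$, and

$$HB-Bh_0=-A/U+O(J\lambda^2).$$

On these configurations $Y^\dagger=O(\lambda^2)$, because at least two hops are needed to reach them. With $M=Y^\dagger B=1+O(\lambda)$ we obtain

$$H_{\rm eff}M-Mh_0=Y^\dagger(HB-Bh_0)=-\frac{A^\dagger A}{3U^3}+O(J\lambda^4).$$

The operator $A$ converts $|1,1,1\rangle$ into $|0,3,0\rangle$. Each of the two orders of the hops has amplitude $\sqrt6J^2$, so $A^\dagger A=24J^4\sum_jn_{j-1}n_jn_{j+1}$. Therefore

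$$H_{\rm eff}=Mh_0M^{-1}+V+O(J\lambda^4). \tag{6}$$

The operators $\tilde Q_g=Mq_gM^{-1}$ commute with the first term, and so satisfy Eq. (3).

**Locality.** It remains to show that $\tilde Q_g$ is local, although $M$ is not. We work modulo $\lambda^4$.

A term of $B$ selects at most six particles and displaces them by at most three sites in total. Its sign is fixed by the occupations near those particles. A term of $Y$ is a product of at most three finite-range operators. Thus $M$, $M^{-1}$ and $\tilde Q_g$ are sums of terms that each act on a bounded number of sites and move particles by a bounded distance. We must exclude that these sites lie far apart.

Take two groups of particles separated by a sufficiently long empty interval. Then $Y$ factorizes. The product (5) splits into one product for each group and a factor $Z$ containing the pairs with one member in each group. The factor $Z$ is symmetric within each group, and it commutes with $q_g$ because both are polynomials in the shifts. On such configurations,

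$$M=(M\otimes M)Z,\qquad \tilde Q_g=\tilde Q_g\otimes1+1\otimes\tilde Q_g .$$

Now expand $\tilde Q_g$ in normal-ordered products of hard-core operators. By this additivity and induction on the particle number, no product annihilates particles on both sides of such an interval. The number of factors and the displacements are bounded, so the range is finite.

Let $\Theta$ be spatial reflection combined with complex conjugation. It leaves $H_{\rm eff}$, $V$ and $q_g$ invariant. We define $Q_g$ by truncating $\tilde Q_g$ at order $\lambda^3$, taking the Hermitian part and averaging over $\Theta$. Each operation preserves Eq. (3), which completes the proof.

Equation (3) already bounds the decay of any flow. In every initial state and for every system size, the current per site changes by at most ${\rm const}\times J(\lambda+\lambda^3Jt)$.

The value of $W$ can be checked independently at unit filling. The Bethe equations [11], with the whole Brillouin zone occupied and $\gamma=U/2J$, give the energy per site

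$$-\frac J{\pi^2}\iint\frac{\gamma\cos^2k\;dk\,dk'}{\gamma^2+(\sin k-\sin k')^2}=-\frac{4J^2}U+\frac{12J^4}{U^3}+\dots$$

Adding $\langle V\rangle=-8J^4/U^3$ yields $-4J^2/U+4J^4/U^3$, the known expansion for the Mott insulator [15].

## 4. Dissipation at strong interaction: the sixth-power law

### 4.1 Finite temperature: decay of the current

We prepare the infinite chain in the state $\rho\propto e^{-Q_w}$, with $w$ a real trigonometric polynomial. At $\lambda=0$ the fermion distribution is $f=1/(e^w+1)$. A thermal gas set in motion corresponds to

$$w(k)=\frac{\varepsilon(k-p)-\mu}{T}. \tag{7}$$

Up to a phase, the Slater determinant of three plane waves on adjacent sites is

$$\Delta(k_1,k_2,k_3)=2[\sin(k_1-k_2)+\sin(k_2-k_3)+\sin(k_3-k_1)].$$

We define the amplitudes

$$C_3=\Delta(k_1,k_2,k_3)\,\Delta(k_1',k_2',k_3'),\qquad C_2=\int\frac{dq}{2\pi}f(q)\,\Delta(k_1,k_2,q)\,\Delta(k_1',k_2',q). \tag{8}$$

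Our main result is

$$\lim_{t\to\infty}\lim_{\lambda\to0}\frac1{W^2}\frac{d\langle Q_g\rangle}{dt}=\Lambda[g],\qquad W^2=64J^2\Big(\frac JU\Big)^6, \tag{9}$$

with

$$\Lambda[g]=\sum_{m=2,3}\frac1{(m!)^2}\int\frac{d^mk\,d^mk'}{(2\pi)^{2m-2}}\,\delta_{2\pi}(K-K')\,\delta(E-E')\,C_m^2\,\delta g\prod_{i=1}^mf(k_i)[1-f(k_i')]. \tag{10}$$

Here $K=\sum k_i$, $E=\sum\varepsilon(k_i)$ and $\delta g=\sum g(k_i')-\sum g(k_i)$, while $\delta_{2\pi}$ is the periodic delta function. Three-particle collision integrals are familiar from quantum wires [16]. Equation (9) identifies the one that governs the Bose–Hubbard chain.

To derive it, note that $\rho$ is even under $\Theta$ and $F_g$ is odd. Hence $\langle F_g\rangle=0$ at $t=0$. Duhamel's formula, $i[\rho,H_{\rm eff}]=\int_0^1ds\,\rho^sF_w\rho^{1-s}$, then gives the identity

$$\frac{d\langle Q_g\rangle}{dt}=\int_0^tdt'\int_0^1ds\;{\rm Tr}\big[\rho^sF_w\,\rho^{1-s}F_g(t')\big]. \tag{11}$$

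The right side is understood per site. Since $\langle F_w\rangle=0$, it is a sum over distances of connected correlations.

For a finite-range interaction on a spin chain, the Gibbs state is unique, depends continuously on the interaction and clusters exponentially. Operators of finite support remain quasi-local under finite imaginary-time evolution [17] and real-time evolution [18]. At fixed $t$, the sum over distances therefore converges uniformly for small $\lambda$.

Both $F_w$ and $F_g$ are $O(\lambda^3)$ by Eq. (3). After dividing by $W^2$, we may thus set $\lambda=0$ in the state and in the evolution. The limit is the same as for the Hamiltonian $h_0+V$ with the undressed charges $q_g$, so it is given by second-order perturbation theory in $V$.

Between fermion occupation states, $V$ conserves $K$ modulo $2\pi$. It changes three momenta with amplitude $-WC_3/L^2$. It changes two momenta with amplitude $-WC_2/L$, after summing over the spectator. We obtain Eq. (10) with $\delta(E-E')$ replaced by $\sin[(E-E')t]/\pi(E-E')$.

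It remains to take $t\to\infty$. For $m=3$, write $2\pi\delta_{2\pi}(K-K')=\sum_xe^{i(K-K')x}$. The time derivative of this term becomes a finite combination of sums over $x$ of products of six one-particle integrals. Each integral is $O(t^{-1/3})$ uniformly in $x$, by van der Corput's lemma. Applying this bound to four factors and Parseval's identity to the other two gives $O(t^{-4/3})$, which is integrable.

For $m=2$, put $k_{1,2}=K/2\pm q$ and $k'_{1,2}=K/2\pm q'$. Then

$$E-E'=-4J\cos(K/2)\,(\cos q-\cos q').$$

The last factor also divides $\delta g$, so it cancels from the denominator. The remaining Dirichlet integral over $K$ is uniformly bounded and converges for almost all $q,q'$. Dominated convergence completes the derivation. It also shows that the $m=2$ term contains only the processes $(k,\pi-k)\to(k',\pi-k')$. For these,

$$C_2=16\cos k\cos k'\int\frac{dq}{2\pi}f(q)\,(\sin q-\sin k)(\sin q-\sin k').$$

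We now show that the coefficient does not vanish. Symmetrizing Eq. (10) between initial and final momenta replaces $\delta w$ by $\tfrac12\delta w\,(1-e^{-\delta w})\ge0$. For the state (7), energy conservation gives

$$\delta w=-\frac{\sin p}{T}\,\delta(2J\sin k).$$

The quantities $K$, $\sum\cos k_i$ and $\sum\sin k_i$ determine the symmetric polynomials of the three $e^{ik_i}$. So every nontrivial three-body collision changes $\sum\sin k_i$. It follows that $\Lambda[2J\sin k]<0$ for all $0<n<1$, $T>0$ and $0<p<\pi$. The current therefore decays at a rate of order exactly $J(J/U)^6$.

This suppression is specific to $n<1$. For $\ell<n<\ell+1$, the occupations $\ell$ and $\ell+1$ define hard-core particles with hopping $(\ell+1)J$. In units of $J^2/U$, bonds holding zero, one and two such particles have second-order energies

$$-2\ell(\ell+1),\qquad -\tfrac12\ell(\ell+2),\qquad -2(\ell+1)(\ell+2).$$

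Hops across an empty and an occupied site have amplitudes $-\ell(\ell+1)$ and $-(\ell+1)(\ell+2)$. The Jordan–Wigner sign makes these two amplitudes add in the interaction. An adjacent pair with momentum $K$ thus has interaction energy

$$\frac{J^2}{U}\big[\ell(\ell+2)-8(\ell+1)^2\cos^2(K/2)\big].$$

At $K=\pi$ this vanishes only for $\ell=0$. For $\ell\ge1$, the derivation above with $Q_g=q_g$ gives dissipation already at order $(J/U)^2$.

### 4.2 Zero temperature: critical momentum

At $T=0$ the initial momenta in Eq. (10) lie inside the sea and the final ones lie outside. Every such process lowers $\sum\cos(k_i-p)$ at fixed $\sum\cos k_i$, and hence lowers the current.

We show that the rate vanishes for $0\le p\le p_c(n)$ and is positive immediately above $p_c(n)$, where

$$p_c(n)=\begin{cases}\pi\left(\tfrac13-n\right), & 0<n\le\tfrac13,\\[6pt] \arctan\!\left[\cot(\pi n)\,\dfrac{4\sin^2\pi n-3}{5-4\sin^2\pi n}\right], & \tfrac13\le n\le\tfrac12,\end{cases} \tag{12}$$

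and $p_c(1-n)=p_c(n)$. The threshold vanishes at $n=1/3$, $1/2$ and $2/3$. For $n\to0$ it tends to $\pi/3$, below the inflection point $\pi/2$ that marks the mean-field dynamical instability.

Exchanging particles with holes and shifting all momenta by $\pi$ preserves the conservation laws, so we may take $n\le1/2$. For $p\le p_c$, Eq. (12) implies $p+\kappa\le\pi/2$. The sea then contains no pair $(k,\pi-k)$ in its interior, and the two-body term vanishes.

For the three-body term we maximize

$$\Phi=\sum_i\cos k_i'-\sum_i\cos k_i$$

over $k_i\in[k_-,k_+]$ and $k_i'\in[k_+-2\pi,k_-]$, with $K-K'\in2\pi\mathbb Z$. We will use the inequality

$$\sum_{i=1}^3\cos k_i'\le3\cos\theta\qquad\text{if }K'\equiv3\theta\pmod{2\pi},\quad|\theta|\le\pi/3. \tag{13}$$

To see it, note that the three sines are equal at a stationary point. Either all three momenta are equal, giving $3\cos\theta$ or $3\cos(\theta\pm2\pi/3)$, or two cosines cancel and the sum is at most one.

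At a maximum of $\Phi$ there is a Lagrange multiplier $\nu$. Every momentum not at a Fermi point has sine equal to $\nu$. A momentum can sit at $k_-$ only if $\nu\ge\sin k_-$, and at $k_+$ only if $\nu\le\sin k_+$. There are two cases.

*(a) $\nu$ lies outside $[\sin k_-,\sin k_+]$.* All three initial momenta sit at the same Fermi point $\theta$. For $n\le1/3$ we have $|\theta|\le\pi/3$, and Eq. (13) gives $\Phi\le0$.

For $n>1/3$, each final momentum either equals $\theta$ or is displaced from it, in a common direction, by an amount in $(2\kappa,\pi+2p)\subset(2\pi/3,4\pi/3)$. Momentum conservation requires that none or exactly two are displaced. In the latter case $\cos k_1'+\cos k_2'\le2\cos\theta$. Again $\Phi\le0$.

*(b) $\nu$ lies in $[\sin k_-,\sin k_+]$.* An initial momentum away from the Fermi points has positive cosine, and a final one has negative cosine. So $\Phi$ is strictly convex in each such variable, and a maximum contains at most one of them.

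If there is none, either no net transfer occurs, or $n\in\{1/3,1/2\}$ and $p=0$. In both cases $\Phi=0$.

If there is one, it equals $p+l\kappa$ modulo $2\pi$, with $l=\pm3$ or $\pm5$. Then $\Phi=\psi_l$ if it is final and $\Phi=-\psi_l$ if it is initial, where

$$\psi_l=\cos(p+l\kappa)-\cos p\cos\kappa+l\sin p\sin\kappa .$$

Writing $s=\sin\kappa$, we have

$$\psi_{\pm3}=-4s^2\cos(\kappa\pm p),\qquad \psi_{\pm5}=4s^2\big[(4s^2-3)\cos\kappa\cos p\pm s(5-4s^2)\sin p\big].$$

- For $l=\pm3$ the momentum lies outside the sea, and $\Phi=\psi_{\pm3}\le0$.
- For $l=\pm5$ and $n<1/3$ it also lies outside. The three initial momenta coincide, and Eq. (13) applies.
- For $l=\pm5$ and $n>1/3$ it lies inside. The condition $-\psi_{\pm5}\le0$ is exactly $p\le p_c$.

Thus $\Phi\le0$ throughout. No maximum has all six momenta away from the Fermi points, so $\Phi<0$ in the interior and energy cannot be conserved there.

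Just above $p_c$, the following processes have $\Phi>0$:

$$(k_+,k_+,k_+)\to\left(k_+-\tfrac{2\pi}3,\;k_+-\tfrac{2\pi}3,\;k_+-\tfrac{2\pi}3\right)\qquad(n\le1/3),$$

$$(k_+,\,k_+,\,p-5\kappa+2\pi)\to(k_-,k_-,k_-)\qquad(n\ge1/3).$$

Interior points with $\Phi<0$ persist by continuity. The region $K-K'=2\pi$ is convex, so $\Phi$ vanishes on a hypersurface inside it and the rate is positive. This proves Eq. (12).

## 5. Dissipation at low velocity: from thermal to quantum phase slips

### 5.1 Uniform gas

We now evaluate Eq. (10) near the fillings $r/m=1/3,\ 1/2,\ 2/3$. The Fermi velocity is $u=2J\sin\kappa$ and the flow velocity is $v=u\sin p/\kappa$. Moving $m$ fermions from $k_+$ to $k_-$ releases an energy $\Omega$ and leaves a momentum mismatch $\zeta$, where to leading order

$$\Omega=2\pi rv,\qquad\zeta=2\pi(mn-r).$$

We take $T$, $\Omega$ and $u|\zeta|$ small compared with $J$, with arbitrary ratios. Energy conservation and the Fermi factors then confine all momenta near the Fermi points. At half filling the three-body term carries additional powers of these small energies, so the two-body term leads.

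Put $k_i=k_+-\xi_i/u$ and $k_i'=k_--\eta_i/u$. The conservation laws become

$$\delta_{2\pi}(K-K')\,\delta(E-E')=\frac u2\,\delta\Big(\sum\xi_i-\omega_+\Big)\,\delta\Big(\sum\eta_i-\omega_-\Big),\qquad\omega_\pm=\frac{\Omega\pm u\zeta}2 .$$

The spectator integral in $C_2$ equals $-\int_{-\pi/2}^{\pi/2}\cos^2q\,dq/2\pi=-1/4$. For both values of $m$ we then have

$$C_m^2=u^{-2m(m-1)}\prod_{i<j}(\xi_i-\xi_j)^2(\eta_i-\eta_j)^2 .$$

The integral factorizes into $I_m(\omega_+)I_m(\omega_-)$, where

$$I_m(\omega)=\int d^m\xi\;\delta\Big(\sum\xi_i-\omega\Big)\prod_{i<j}(\xi_i-\xi_j)^2\prod_i\frac1{1+e^{-\xi_i/T}} .$$

For $0<\tau<1/T$, the Laplace transform of one Fermi factor is $h(\tau)=\pi T/\sin\pi T\tau$. Expanding the Vandermonde determinants gives

$$\int d\omega\,I_m(\omega)e^{-\omega\tau}=m!\,\det\big[(-\partial_\tau)^{a+b}h\big]_{a,b=0}^{m-1}.$$

Since $(\ln h)''=h^2$, the determinant equals $h^4$ for $m=2$ and $4h^9$ for $m=3$. The inverse transform of $h^\sigma$ is

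$$S_\sigma(\omega)=\frac{(2\pi T)^{\sigma-1}}{2\pi\,(\sigma-1)!}\;e^{\omega/2T}\left|\Gamma_{\rm E}\Big(\frac\sigma2+\frac{i\omega}{2\pi T}\Big)\right|^2, \tag{14}$$

with $\Gamma_{\rm E}$ the Euler gamma function. Hence $I_m=m!\,[(m-1)!]^2S_{m^2}$.

The reverse process has relative weight $e^{-\Omega/T}$, and each collision produces $m$ phase slips. The net phase-slip rate per site is therefore

$$\Gamma=\frac{m\,[(m-1)!]^4\,W^2}{2\,(2\pi)^{2m-2}\,u^{2m^2-1}}\,\big(1-e^{-\Omega/T}\big)\,S_{m^2}(\omega_+)\,S_{m^2}(\omega_-). \tag{15}$$

For example, at half filling and $T=0$ it reduces to

$$\Gamma=\frac{128}{9\pi^2}\,J\Big(\frac JU\Big)^6p^6 .$$

The shape of Eq. (15) is the one expected for an umklapp operator of dimension $m^2$ in a Luttinger liquid [19]. The new information is its amplitude, which bosonization leaves open. At finite $U$ the Luttinger parameter is $1+O(\lambda)$ [10], so the use of Eq. (15) requires $\lambda\ln[J/\max(T,\Omega)]\ll1$.

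### 5.2 Trapped gas

We treat a smooth density profile $n(x)<1$ in the local-density approximation. At low energy the phase slips occur near the points where $n(x)=r/m$. Danshita [5] proposed that commensurate regions act in this way as impurities, in the case of unit filling.

We integrate Eq. (15) across one such point, using $dx=d\omega_+/(\pi mu|n'|)$. The Laplace transforms show that the convolution of $S_\sigma$ with itself is $S_{2\sigma}$. The product formula for $|\Gamma_{\rm E}(m^2+iy)|^2$ then gives

$$\Gamma_{\rm tot}=\frac{[(m-1)!]^4\,W^2}{(2m^2-1)!\,(2\pi)^{2m-1}\,u^{2m^2}\,|n'|}\;\Omega\prod_{j=1}^{m^2-1}\big(\Omega^2+4\pi^2j^2T^2\big). \tag{16}$$

This has the form known for an impurity [20], with the impurity strength now fixed by the microscopic model. If the central filling lies between $1/2$ and $1$, the half-filled points dominate at low energy. Each contributes

$$\Gamma_{\rm tot}=\frac{\pi^4}{1260\,|n'|\,U^6}\;v\,(v^2+T^2)(v^2+4T^2)(v^2+9T^2). \tag{17}$$

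The associated damping rate is $G\propto\Gamma_{\rm tot}/v$ [5]. In the thermally assisted regime it is independent of $v$ and proportional to $T^6$. In the quantum regime it is independent of $T$ and proportional to $v^6$. Restoring units, the two asymptotes meet at

$$v^*=6^{1/3}\,\frac{k_BTd}{\hbar}. \tag{18}$$

The crossover is broad. With $y=\hbar v/k_BTd$, the local exponent is

$$\frac{d\ln G}{d\ln v}=\sum_{j=1}^3\frac{2y^2}{j^2+y^2},$$

which is only $1.6$ at $y=1$. A fit near the onset of the velocity dependence would thus return an exponent of order one, far below the asymptotic value. Reference [1] reports a similar mismatch, although at weak interaction, where Eq. (17) does not apply.

## 6. Conclusions

We have derived the phase-slip dissipation of the strongly interacting Bose–Hubbard chain below unit filling. It decreases as $(J/U)^6$ at every such filling, which answers the question of Ref. [1] asymptotically within this model. The same calculation fixes the critical momentum, the absolute rate across the thermal-to-quantum crossover, and the coefficient of the linear law for $v^*$.

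The results have three limits:

- Equation (9) takes $\lambda\to0$ before $t\to\infty$. Using it as a kinetic equation over the whole lifetime of the current is the usual golden-rule assumption, which we have not proved.
- Equation (12) is the threshold of the leading term. Processes of higher order in $J/U$ can act below it.
- The deep-lattice data of Ref. [1] have $U/J$ of order ten and include insulating tubes. Real lattices also contain corrections to Eq. (1) that open further channels. We therefore make no quantitative fit to those data.

A deep lattice in a box trap would allow a direct test. At low temperature and velocity, the dissipation should peak at $n=1/3$, $1/2$ and $2/3$, with the heights and widths given by Eq. (15).
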